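\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\begin{center}
{\LARGE \textbf{Penalizing null recurrent diffusions\\[.2cm] outside thin sets of times}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
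\end{center}
\vspace{.6cm}

\textbf{Abstract:}
We weight a null recurrent diffusion on $\R^+$ by $F_{g_t}$, where $g_t$ is the last passage time at a level $a$ before $t$, and $F$ is a non-negative predictable process which is integrable against the local time at $a$. Profeta proved that the weighted laws converge when $F$ is decreasing and the L\'evy measure of the inverse local time has a regularly varying tail with index in $]-1,0[$. We remove both assumptions: the convergence always holds, in total variation on growing time intervals, when $t\to+\infty$ outside a set for which a Wiener-type series converges. This description is exact, since every such set is exceptional for some $F$. A second series determines the exceptional sets of decreasing processes $F$. Under regular variation these sets are bounded, which gives back Profeta's theorem.\\

\textbf{Keywords:} Penalization, null recurrent diffusions, last passage times, capacity, Wiener's test.

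\section{Introduction}

\subsection{Notation}

Let $(X_t,t\geq0)$ be a regular null recurrent diffusion on $\R^+$, instantaneously reflected at $0$, for which $+\infty$ is natural. It is realized on $\Omega=\mathcal{C}(\R^+\to\R^+)$, with natural filtration $(\F_t)$ and laws $(\Pb_x)$. Its generator is $\frac{d}{dm}\frac{d}{ds}$, where the scale function satisfies $s(0)=0$ and the speed measure $m$ has no atoms. Null recurrence means that $s(+\infty)=m(\R^+)=+\infty$. We write $q(t,x,y)$ for the continuous and strictly positive transition density with respect to $m$, $u_\lambda(x,y)$ for its Laplace transform in $t$, and $T_y$ for the hitting time of $y$. Local times are normalized by $\E_x[L_t^y]=\int_0^tq(u,x,y)du$. The L\'evy measure of the inverse of $L^y$ is $\nu^{(y)}$, and we put $\nu=\nu^{(0)}$ and $\onu(t)=\nu([t,+\infty[)$.

A level $a\geq0$ and a starting point $x\geq0$ are fixed throughout. We set
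$$L_t=L_t^a,\qquad g_t=\sup\{u\leq t;\,X_u=a\}\quad(\sup\emptyset=0),\qquad s_a(y)=(s(y)-s(a))^+,$$
and, for $t>0$,
$$\rho(t)=\nu^{(a)}([t,+\infty[),\quad \kappa(t)=q(t,a,a),\quad I(t)=\int_0^t\rho(u)du,\quad U(t)=\int_0^t\kappa(u)du.$$
The function $\rho$ is extended by $0$ on $]-\infty,0]$. For a Borel function $f\geq0$ on $\R^+$, $\|f\|$ is its integral and $f*\rho(t)=\int_0^tf(u)\rho(t-u)du$. The words increasing and decreasing are meant in the wide sense.

A \emph{weight} is a predictable process $(F_t,t\geq0)$ with values in $\R^+$ such that
$$0<\W_x(F):=\E_x[F_0]\,s_a(x)+\E_x\left[\int_0^{+\infty}F_u\,dL_u\right]<+\infty.$$
Whenever $0<\E_x[F_{g_t}]<+\infty$, the corresponding penalized law is
$$\Q^{(F)}_{x,t}=\frac{F_{g_t}}{\E_x[F_{g_t}]}\cdot\Pb_x.$$

\subsection{Motivations}

Following Roynette, Vallois and Yor \cite{RVY}, one says that the \emph{penalization principle} holds if there is a probability $\Q$ such that $\Q_{x,t}^{(F)}(\Lambda)\to\Q(\Lambda)$ as $t\to+\infty$, for all $r\geq0$ and $\Lambda\in\F_r$. For Brownian motion, Najnudel, Roynette and Yor \cite{NRY} proved a general theorem of this kind for decreasing functionals. Najnudel and Nikeghbali \cite{NN} extended it to diffusions whose speed density behaves like a power. Salminen and Vallois \cite{SV} treated the weights $h(L_t^0)$, with $h$ decreasing and compactly supported, when $\nu$ is subexponential.

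Our starting point is the work of Profeta \cite{Pro}. Write $\nu\in\mathcal{R}$ if $\onu$ is regularly varying with index $-\beta\in]-1,0[$, and $\nu\in\mathcal{L}$ if $\onu(t+r)\sim\onu(t)$ for every $r$. He proved that, if $\nu\in\mathcal{R}$ and $F$ is decreasing, then
\begin{equation}\label{eq:goal}
\rho(t)\sim\onu(t),\qquad \E_x[F_{g_t}]\sim\W_x(F)\,\onu(t),
\end{equation}
and the penalization principle holds. The limit $\Q_x^{(F)}$ is given by
\begin{equation}\label{eq:Q}
\Q^{(F)}_{x|\F_r}=\frac{M_r}{\W_x(F)}\cdot\Pb_{x|\F_r},\qquad
M_r=F_{g_r}s_a(X_r)+\E_x\left[\int_r^{+\infty}F_u\,dL_u\,\Big|\,\F_r\right].
\end{equation}
For $\nu\in\mathcal{L}$ and general $F$, he obtained the same conclusions after integration in $t$. Later, Profeta, Yano and Yano \cite{PYY} dispensed with all assumptions on $\nu$ for integrable functions of the local time, by replacing $t$ with a random time. For deterministic times, regular variation is still assumed in recent work, see for instance \cite[Appendix B]{Iba} for L\'evy processes.

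One would like (\ref{eq:goal}) and the penalization principle to hold for every diffusion and every weight, with no averaging in $t$. As it stands this is false, even for Brownian motion. We prove that it becomes true once a small set of times is discarded, and we determine exactly which sets may have to be discarded.

The idea of taking limits outside thin sets comes from potential theory, namely from Wiener's test and the Fatou--Na\"im--Doob theorem \cite{Doo}. Exceptional sets of times also occur in the renewal theorem of Garsia and Lamperti \cite{GL}. Wiener's test at infinity has been proved for jump processes under scaling or doubling conditions \cite{MV,Han}. Our kernel $\rho$ is subject to no such condition, and we use its log-convexity instead. As Evans and Gariepy \cite{EG} did for the heat equation, we cut the space along the level sets of the kernel.

\subsection{Statement of the main results}

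By Lemma \ref{lem:rho} below, $\rho$ is a decreasing homeomorphism of $]0,+\infty[$. We may thus define $t_k$ and $J_k$ for $k\in\mathbb{Z}$, and $\ell(t)\in]0,t[$ for $t>0$, by
$$\rho(t_k)=2^{-k},\qquad J_k=[t_k,t_{k+1}],\qquad \rho(t-\ell(t))=2\rho(t).$$
The same lemma shows that $\ell(t)$ increases to $+\infty$. The capacity of a bounded set $A\subset]0,+\infty[$ is
$$\Cp(A)=\inf\{\|f\|;\ f\geq0,\ f*\rho\geq1\text{ on }A\}.$$
For example, a compact interval of length $r$ has capacity $U(r)$.

\begin{defi}
A set $E\subset]0,+\infty[$ is \emph{thin} if
$$\N(E):=\sum_{k\geq0}2^{-k}\Cp(E\cap J_k)<+\infty.$$
It is \emph{very thin} if, with $\omega(t)=\rho(t)U(\ell(t))$,
$$\N^*(E):=\sum_{k\geq0}\ \sup_{t\in E\cap J_k}\omega(t)<+\infty.$$
\end{defi}

These notions depend only on the diffusion and on $a$. Very thin sets are thin, and the complement of a thin Borel set is unbounded (Lemma \ref{lem:cap}). No assumption on $\nu$ is made in the three theorems below.

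\begin{theorem}\label{theo:main}
Let $F$ be a weight. Then (\ref{eq:Q}) defines a probability $\Q_x^{(F)}$, and there is a thin Borel set $E$ with the following properties.
\begin{enumerate}
\item As $t\to+\infty$ outside $E$,
$$\rho(t)\sim\onu(t)\qquad\text{and}\qquad\E_x[F_{g_t}]\sim\W_x(F)\,\onu(t).$$
\item For every function $r(t)\geq0$ such that $r(t)=o(\ell(t))$, and in particular for every constant,
$$\lim_{t\to+\infty,\ t\notin E}\ \sup_{\Lambda\in\F_{r(t)}}\left|\Q_{x,t}^{(F)}(\Lambda)-\Q_x^{(F)}(\Lambda)\right|=0.$$
\end{enumerate}
If $F$ is decreasing, or merely bounded above by a decreasing weight, then $E$ may be chosen very thin.
\end{theorem}

Neither class of exceptional sets can be made smaller.

\begin{theorem}\label{theo:sharp}
Let $E\subset]0,+\infty[$ be unbounded.
\begin{enumerate}
\item If $E$ is thin, there is a deterministic weight $F_u=h(u)$ such that
\begin{equation}\label{eq:blow}
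\lim_{t\to+\infty,\ t\in E}\frac{\E_x[F_{g_t}]}{\rho(t)}=+\infty.
\end{equation}
If $E$ is also closed, $h$ may be chosen continuous, and then $\Q_{x,t}^{(F)}(\Lambda)\to\Pb_x(\Lambda)$ as $t\to+\infty$ in $E$, for all $r\geq0$ and $\Lambda\in\F_r$.
\item If $E$ is very thin, there is a stopping time $T$ such that $F_u=1_{\{u\leq T\}}$ is a weight satisfying (\ref{eq:blow}). Moreover, for some $\Lambda\in\F_2$ with $\Q_x^{(F)}(\Lambda)>0$, we have $\Q_{x,t}^{(F)}(\Lambda)\to0$ as $t\to+\infty$ in $E$.
\end{enumerate}
\end{theorem}

Taken together, the two theorems say that an unbounded set $E$ is thin (resp.\ very thin) \emph{if and only if} some weight (resp.\ decreasing weight) satisfies
$$\liminf_{t\to+\infty,\ t\in E}\frac{\E_x[F_{g_t}]}{\rho(t)}>\W_x(F).$$

The last theorem tells how small thin sets are. Let $(\sigma_v,v\geq0)$ be the driftless subordinator whose L\'evy measure has tail $\kappa$, and let $\Z$ be the closure of its range. In the terminology of \cite{SSV}, $\sigma$ is conjugate to the inverse local time at $a$.

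\begin{theorem}\label{theo:size}\ \vspace*{-.1cm}
\begin{enumerate}
\item If $E$ is a thin Borel set, then
$$\int_{E\cap[1,+\infty[}\frac{\rho(t)}{I(t)}dt<+\infty,\qquad\text{whereas}\qquad\int_1^{+\infty}\frac{\rho(t)}{I(t)}dt=+\infty.$$
\item If $E$ is thin, then $\Z\cap E$ is a.s.\ bounded. If $E$ is closed and not thin, then $\Z\cap E$ is a.s.\ unbounded.
\end{enumerate}
In particular, for each weight, the limits of Theorem \ref{theo:main} hold a.s.\ as $t\to+\infty$ in $\Z$.
\end{theorem}

\begin{remark}
Theorem \ref{theo:main} contains the pointwise results of \cite{Pro}. Indeed, if $\nu\in\mathcal{R}$, then $\rho\sim\onu$ by a Tauberian argument \cite[Section 3.1]{Pro}. Hence $\ell(t)\sim(1-2^{-1/\beta})t$ and $I(t)\sim t\rho(t)/(1-\beta)$. Since $U(t)\geq t/I(t)$, we get $\liminf_{t\to+\infty}\omega(t)>0$, so very thin sets are bounded. For a weight which is not monotone, the exceptional set then has finite logarithmic measure at infinity, by Theorem \ref{theo:size}.

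Lemma \ref{lem:rho} also shows that $\nu$ \emph{always} belongs to $\mathcal{L}$. The integrated results of \cite{Pro} are therefore unconditional.
\end{remark}

\begin{remark}
By Theorem \ref{theo:main}, $\Q_x^{(F)}$ is the only possible limit in the penalization principle. Its path decomposition at the last passage time at $a$, which is finite, is derived in \cite[Section 5]{Pro} from (\ref{eq:Q}) without using the assumption on $\nu$, so it remains valid here. In particular $\Q_x^{(F)}\neq\Pb_x$. Now any sequence tending to $+\infty$ forms a closed thin set, because points have capacity zero. By Theorem \ref{theo:sharp}, every diffusion thus admits a weight for which the penalization principle fails.
\end{remark}

\begin{example}
Let $X$ be a reflected Bessel process of dimension $\delta\in]0,2[$, and take $a=0$ and $\beta=1-\delta/2$. Then $\rho(t)$ and $U(t)$ are multiples of $t^{-\beta}$ and $t^\beta$. For $0\leq r_n\leq2^n$, the set $\bigcup_n[2^n,2^n+r_n]$ is thin if and only if $\sum_n(2^{-n}r_n)^\beta<+\infty$. The subordinator $\sigma$ is stable with index $1-\beta$, so $\Z$ is the zero set of a Bessel process of dimension $2-\delta$. For instance, each penalization of reflected Brownian motion by a weight converges a.s.\ along the zeros of an independent Brownian motion.
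\end{example}

\begin{example}
Take $s(y)=y$, $m(dy)=dy/(1+y)$ and $a=0$. The decreasing $\lambda$-eigenfunction is $\sqrt{1+y}\,K_1(2\sqrt{\lambda(1+y)})$, where $K_i$ denotes the modified Bessel function. Hence, for some constant $c$,
$$\int_0^{+\infty}e^{-\lambda t}\rho(t)dt=\frac{K_0(2\sqrt\lambda)}{\sqrt\lambda\,K_1(2\sqrt\lambda)}=\log\frac1\lambda+c+o(1)\qquad(\lambda\to0).$$
De Haan's theorems \cite[Theorems 3.9.1 and 3.6.8]{BGT} give $\rho(t)\sim1/t$, so that $\omega(t)$ is of order $1/\log t$. For a set $S$ of positive integers, $\bigcup_{n\in S}[2^n,2^{n+1}]$ is therefore very thin if and only if $\sum_{n\in S}1/n<+\infty$. Here $\nu$ is subexponential, and yet decreasing weights may require unbounded exceptional sets.
\end{example}

\subsection{Organization}

\begin{enumerate}[$\bullet$]
\item Section 2 recalls some facts on diffusions and reduces the problem to the study of a convolution.
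\item Section 3 proves Point 1 of Theorems \ref{theo:main} and \ref{theo:size}. The main step is a weak type inequality for $\N$.
\item Section 4 proves Point 2 of Theorem \ref{theo:main}.
\item Section 5 constructs the weights of Theorem \ref{theo:sharp}.
\item Section 6 proves Point 2 of Theorem \ref{theo:size}.
\end{enumerate}

\section{Preliminaries}

We use the following known facts, none of which requires an assumption on $\nu$.\\

\noindent
$\bullet$ Krein's theory (see \cite[Section 3]{SV}) provides a measure $\Delta$ on $\R^+$ and real functions $\Phi(y,\gamma)$, continuous in $\gamma$, with $\Phi(y,0)=\Phi(0,\gamma)=1$, such that
\begin{equation}\label{eq:spec}
q(t,y,z)=\int e^{-\gamma t}\Phi(y,\gamma)\Phi(z,\gamma)\Delta(d\gamma).
\end{equation}
Thus $\kappa$ is completely monotone and $U$ is concave. Furthermore (see \cite[Section 3.1]{Pro}),
\begin{equation}\label{eq:lap}
\int_0^{+\infty}e^{-\lambda t}\rho(t)dt=\frac1{\lambda u_\lambda(a,a)}\xrightarrow[\lambda\to0]{}m(\R^+)=+\infty.
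\end{equation}

\noindent
$\bullet$ Let $\n$ be It\^o's measure of excursions away from $a$, and $\zeta$ the lifetime, so that $\n(\zeta>t)=\rho(t)$. For $H\geq0$ predictable and $\psi\geq0$ Borel, the compensation formula (see \cite[Chapter XII]{RY} and \cite{SVY}) gives
\begin{equation}\label{eq:comp}
\E_x\left[H_{g_t}\psi(X_t)1_{\{T_a\leq t\}}\right]=\E_x\left[\int_0^tH_u\,\n\big(\psi(X_{t-u});\,\zeta>t-u\big)\,dL_u\right].
\end{equation}
Taking $x=a$, $H=1$ and $\psi=1$, we obtain
\begin{equation}\label{eq:conv}
\kappa*\rho(t)=1\qquad(t>0).
\end{equation}

\noindent
$\bullet$ For every level $a$, the process $s_a(X_t)-L_t^a$ is a martingale \cite[Section 6]{Pro}. By optional stopping, $\E_a[L_{T_y}]=s_a(y)$ for $y>a$. Subtracting the martingale at level $0$, one finds likewise $\E_a[L_{T_0}]=s(a)$. Finally, the direct computation in \cite[Section 4.2]{Pro} shows that, for every weight,
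\begin{equation}\label{eq:mean}
\E_x[M_r]=\W_x(F)\qquad(r\geq0).
\end{equation}

The complete monotonicity in the first lemma is classical, see \cite{Kni}.

\begin{lemma}\label{lem:rho}
The function $\rho$ is completely monotone on $]0,+\infty[$, it decreases strictly from $+\infty$ to $0$, and $I(+\infty)=+\infty$. The function $\ell$ is continuous and increases to $+\infty$. Moreover, for $t>0$,
\begin{gather}
\rho(t-r)\leq\left(1+\frac r{\ell(t)}\right)\rho(t)\qquad(0\leq r\leq\ell(t)),\label{eq:slow}\\
t\leq U(t)I(t)\leq2t.\label{eq:UI}
\end{gather}
In particular $\rho(t-r)\sim\rho(t)$ for every $r$, and $e^{ct}\rho(t)\to+\infty$ for every $c>0$.
\end{lemma}

\begin{proof}
By (\ref{eq:spec}), $\lambda\mapsto u_\lambda(a,a)$ is a non-zero Stieltjes function. Then so is $1/(\lambda u_\lambda(a,a))$, see \cite[Theorems 6.2 and 7.3]{SSV}. By (\ref{eq:lap}), $\rho$ is completely monotone and not integrable. It tends to $0$, being the tail of a L\'evy measure, and so it is strictly decreasing. From (\ref{eq:conv}) we get $1\leq\rho(0+)U(t)$ for all $t>0$, whence $\rho(0+)=+\infty$.

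A completely monotone function is log-convex. Therefore $\rho(t-r)/\rho(t)$ decreases in $t>r$, and the continuous function $\ell$ increases. If $\ell$ were bounded, $\rho$ would decay exponentially and be integrable. Inequality (\ref{eq:slow}) is the convexity of $\rho$ on $[t-\ell(t),t]$. Lastly, $U(t)I(t)$ lies between the integrals of $\kappa*\rho$ over $[0,t]$ and over $[0,2t]$, which gives (\ref{eq:UI}).
\end{proof}

For $a=0$ and $\nu$ subexponential, the limit in the next lemma appears in \cite[Section 4]{SV}.

\begin{lemma}\label{lem:hit}
There are $c,C>0$ such that, for all $t>0$,
$$\Pb_y(T_a>t)\leq Ce^{-ct}\quad(y\leq a),\qquad\Pb_y(T_a>t)\leq s_a(y)\rho(t)\quad(y>a).$$
For every $y\geq0$, $\Pb_y(T_a>t)/\rho(t)\to s_a(y)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
For $y\leq a$ we have $\Pb_y(T_a>t)\leq\Pb_0(T_a>t)$, which tends to $0$. The Markov property yields the first bound, and hence the limit for $y\leq a$.

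Let $y>a$. Under $\Pb_a$, $L_{T_y}$ is exponential with parameter $\n(T_y<\zeta)$, so $\n(T_y<\zeta)=1/s_a(y)$. The strong Markov property under $\n$ gives $\rho(t)\geq\n(T_y<\zeta)\Pb_y(T_a>t)$, which is the second bound. Next, by (\ref{eq:comp}) and Lemma \ref{lem:rho},
$$\E_a[\Pb_{X_1}(T_a>t)]=\Pb_a(g_{t+1}\leq1)=\int_0^1\kappa(u)\rho(t+1-u)du\sim U(1)\rho(t),$$
and $U(1)=\E_a[s_a(X_1)]$. Consequently the non-negative variables
$$\left(s_a(X_1)-\frac{\Pb_{X_1}(T_a>t)}{\rho(t)}\right)1_{\{X_1>a\}}$$
tend to $0$ in $L^1(\Pb_a)$. For $a<z<y$, they are at least $s_a(z)-\Pb_y(T_a>t)/\rho(t)$ on the event $\{z\leq X_1\leq y\}$, which has positive probability. Hence $\liminf\Pb_y(T_a>t)/\rho(t)\geq s_a(z)$, and we let $z$ increase to $y$.
\end{proof}

Let $F$ be a weight. The measure $\E_x[F_u\,dL_u]$ is finite and absolutely continuous. We call $f$ its density. By (\ref{eq:comp}),
$$\E_x[F_{g_t}]=\E_x[F_0]\,\Pb_x(T_a>t)+f*\rho(t).$$
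Lemma \ref{lem:hit} then shows that, as $t\to+\infty$ without restriction,
\begin{equation}\label{eq:red}
\frac{\E_x[F_{g_t}]}{\rho(t)}=\W_x(F)+R_f(t)+o(1),
\end{equation}
where
$$R_f(t)=\int_0^tf(u)\left(\frac{\rho(t-u)}{\rho(t)}-1\right)du\in[0,+\infty].$$
If $f$ has compact support, then $R_f(t)\to0$ by (\ref{eq:slow}). In particular, for $b>0$,
\begin{equation}\label{eq:gb}
\Pb_x(g_t\leq b)\sim\big(s_a(x)+\E_x[L_b]\big)\rho(t).
\end{equation}

\section{Study of asymptotics}

From now on, $\ell_k=t_{k+1}-t_k=\ell(t_{k+1})$ is the length of $J_k$. The sequence $(\ell_k)_{k\in\mathbb{Z}}$ increases to $+\infty$.

\subsection{Capacity and thin sets}

It is clear from the definitions that $\Cp$, $\N$ and $\N^*$ are increasing and countably subadditive, and that bounded sets are very thin. Lebesgue measure is denoted by $|\cdot|$.

\begin{lemma}\label{lem:cap}\ \vspace*{-.1cm}
\begin{enumerate}[$i)$]
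\item For $b>0$ and $r\geq0$, $\Cp([b,b+r])=U(r)$.
\item For every set $E$, $\N(E)\leq2\N^*(E)$.
\item Point 1 of Theorem \ref{theo:size} holds. In particular, a thin Borel set has an unbounded complement.
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$ For $0<b'<b$, the function $f(u)=\kappa(u-b')1_{\{b'<u\leq b+r\}}$ satisfies $f*\rho=1$ on $[b,b+r]$, by (\ref{eq:conv}). Letting $b'\to b$, we get the upper bound. Conversely, if $f*\rho\geq1$ on $[b,b+r]$, then $U(r)\leq f*\rho*\kappa(b+r)\leq\|f\|$.

$ii)$ If $E\cap J_k$ is not empty, let $e_k$ be its supremum. Since $2\rho(e_k)\geq2^{-k}$, we have $e_k-\ell(e_k)\leq t_k$. Thus $2^{-k}\Cp(E\cap J_k)\leq2^{-k}U(\ell(e_k))\leq2\omega(e_k)$. We conclude by continuity of $\omega$.

$iii)$ Let $A=E\cap J_k$ have positive measure, and put $y_k=2^{-k}|A|/I(t_k)$, so that $\int_A\rho/I\leq y_k$. If $f*\rho\geq1$ on $A$, then $|A|\leq\int_Af*\rho\leq\|f\|I(|A|)$, because $\rho$ decreases on $]0,+\infty[$. Also $I(|A|)\leq I(t_k+|A|)\leq(1+y_k)I(t_k)$. Hence
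$$2^{-k}\Cp(A)\geq\frac{y_k}{1+y_k},$$
and the $y_k$ are summable when $E$ is thin. The second integral diverges since $\rho/I=(\log I)'$.
\end{proof}

\subsection{A weak type inequality}

The following estimate takes the place of a doubling condition.

\begin{lemma}\label{lem:15}
If $j<n$ are integers and $\ell_n\leq t_{j+1}$, then $I(t_{n+1})\leq15\,I(\ell_j)$.
\end{lemma}

\begin{proof}
Since $0<\ell_j<t_{j+1}$, there is $i\leq j$ with $\ell_j\in J_i$. As $(\ell_p)$ increases,
$$I(t_{j+1})-I(\ell_j)\leq\sum_{p=i}^j2^{-p}\ell_p\leq2^{1-i}\ell_j\leq4\ell_j\rho(\ell_j)\leq4I(\ell_j).$$
Similarly,
$$I(t_{n+1})-I(t_{j+1})\leq\sum_{p=j+1}^n2^{-p}\ell_p\leq2^{-j}t_{j+1}=2t_{j+1}\rho(t_{j+1})\leq2I(t_{j+1}).$$
Thus $I(t_{n+1})\leq3I(t_{j+1})\leq15I(\ell_j)$.
\end{proof}

\begin{proposition}\label{prop:weak}
For every integrable $f\geq0$ and every $\lambda>0$,
$$\N\Big(\big\{t>0;\ f*\rho(t)>(4\|f\|+\lambda)\rho(t)\big\}\Big)\leq\frac{252}\lambda\|f\|.$$
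\end{proposition}

\begin{proof}
Call this set $E$. For $k\geq0$, the interval $[0,t_{k+1}]$ is covered by $[0,\ell_{k-1}]$ and the sets
$$B_k=\,]\ell_{k-1},\ell_k]\,\cup\,]t_{k-1},t_{k+1}],\qquad C_k=\{u;\ \ell_k<u\leq t_{k-1}\}.$$
If $t\in J_k$ and $u\leq\ell_{k-1}$, then $t-u\geq t_{k-1}$, so
\begin{equation}\label{eq:four}
\rho(t-u)\leq2^{1-k}\leq4\rho(t).
\end{equation}
With $\theta_k=\lambda2^{-k-2}$, it follows that $E\cap J_k\subset A_k'\cup A_k''$, where
$$A_k'=\{t\in J_k;\ (f1_{B_k})*\rho(t)>\theta_k\},\qquad A_k''=\{t\in J_k;\ (f1_{C_k})*\rho(t)>\theta_k\}.$$

\noindent
$\bullet$ By definition of the capacity, $\Cp(A_k')\leq\|f1_{B_k}\|/\theta_k$. A point belongs to at most three of the sets $B_k$, hence
$$\sum_{k\geq0}2^{-k}\Cp(A_k')\leq\frac{12}\lambda\|f\|.$$

\noindent
$\bullet$ The function $G_k=(f1_{C_k})*\rho$ decreases on $]t_{k-1},+\infty[$. Suppose that $A_k''$ is not empty, and write its supremum as $t_{k-1}+r$. Then $r\geq\ell_{k-1}$, and $G_k>\theta_k$ on $]t_{k-1},t_{k-1}+r[$. By Lemma \ref{lem:cap} and (\ref{eq:UI}),
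$$\Cp(A_k'')\leq U(r)\leq\frac{2r}{I(\ell_{k-1})}\leq\frac2{\theta_kI(\ell_{k-1})}\int_{t_{k-1}}^{t_{k+1}}G_k(t)dt.$$
Summing over $k$, we obtain
$$\sum_{k\geq0}2^{-k}\Cp(A_k'')\leq\frac8\lambda\int_0^{+\infty}f(u)S(u)du,$$
where
$$S(u)=\sum_{k\geq0:\ u\in C_k}\frac1{I(\ell_{k-1})}\int_{t_{k-1}}^{t_{k+1}}\rho(t-u)dt.$$
Fix $u$ for which this sum is not empty, and let $j\in\mathbb{Z}$ satisfy $t_j<u\leq t_{j+1}$. Each index in the sum satisfies $k\geq j+2$ and $\ell_k<u$. In particular there is a largest one, say $n$, and $\ell_n\leq t_{j+1}$. The intervals $]t_{k-1},t_{k+1}]$ cover each point at most twice, so Lemma \ref{lem:15} gives
$$S(u)\leq\frac{2I(t_{n+1})}{I(\ell_j)}\leq30.$$
The sets $A_k''$ therefore contribute at most $240\|f\|/\lambda$.
\end{proof}

\subsection{The case of a general weight}

\begin{proposition}\label{prop:gen}
For every integrable $f\geq0$, there is a thin Borel set outside which $R_f(t)\to0$ as $t\to+\infty$.
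\end{proposition}

\begin{proof}
For $n\geq1$, choose $b_n$ so large that $f_n=f1_{]b_n,+\infty[}$ satisfies $\|f_n\|\leq4^{-n}$. Set
$$E=\bigcup_{n\geq1}\big\{t>0;\ f_n*\rho(t)>(4\|f_n\|+2^{-n})\rho(t)\big\}.$$
Proposition \ref{prop:weak} gives $\N(E)\leq252\sum_n2^{-n}<+\infty$. If $t\notin E$ and $\ell(t)\geq b_n$, then by (\ref{eq:slow}),
$$R_f(t)\leq\frac{b_n\|f\|}{\ell(t)}+4^{1-n}+2^{-n}.$$
Let $t$, and then $n$, tend to $+\infty$.
\end{proof}

\subsection{The case of a decreasing weight}

\begin{proposition}\label{prop:dec}
If the weight $F$ is bounded above by a decreasing weight, there is a very thin Borel set outside which $R_f(t)\to0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Since $R_f$ increases with $f$, we may assume that $F$ is itself decreasing. Then $\phi(t)=\E_x[F_{g_t}]$ is decreasing. Write $W=\W_x(F)$ and, for $\eps>0$,
$$E_\eps=\{t>0;\ \phi(t)>(W+\eps)\rho(t)\}.$$
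Each $E_\eps$ is thin, by (\ref{eq:red}) and Proposition \ref{prop:gen}.

Let $\delta=\eps/(2W+\eps)\in]0,1[$ and $t\in E_\eps\cap J_k$. For $v\in[t-\delta\ell(t),t]$, (\ref{eq:slow}) gives
$$\phi(v)\geq\phi(t)>\frac{W+\eps}{1+\delta}\rho(v)=\left(W+\frac\eps2\right)\rho(v).$$
This interval is thus contained in $E_{\eps/2}\cap(J_{k-1}\cup J_k)$. Its capacity is $U(\delta\ell(t))$, which is at least $\delta U(\ell(t))$ by concavity. Therefore
$$\delta\,\omega(t)\leq2^{-k}\big(\Cp(E_{\eps/2}\cap J_{k-1})+\Cp(E_{\eps/2}\cap J_k)\big).$$
Taking the supremum over $t$ and summing over $k$, we see that $E_\eps$ is very thin.

Now choose $b_n$ such that $\N^*(E_{1/n}\cap[b_n,+\infty[)\leq2^{-n}$. The union of these sets is very thin. Outside it, $\limsup\phi(t)/\rho(t)\leq W$, and (\ref{eq:red}) shows that $R_f(t)\to0$.
\end{proof}

\subsection{Proof of Point 1 of Theorem \ref{theo:main}}

We first show that $\rho(t)\sim\onu(t)$ outside a very thin Borel set. We may assume that $a>0$. For $y>a$ we have $\Pb_y(T_a>t)\leq\Pb_y(T_0>t)$. Lemma \ref{lem:hit}, used at the levels $a$ and $0$, gives
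$$\liminf_{t\to+\infty}\frac{\onu(t)}{\rho(t)}\geq\frac{s(y)-s(a)}{s(y)},$$
and the right-hand side tends to $1$ as $y\to+\infty$. For the opposite bound, start the diffusion from $a$ and consider the decreasing weight $1_{\{u\leq T_0\}}$, for which $\W_a=\E_a[L_{T_0}]=s(a)$. By Lemma \ref{lem:hit}, Proposition \ref{prop:dec} and (\ref{eq:red}), we have, outside a very thin Borel set,
$$s(a)\onu(t)\sim\Pb_a(T_0>t)\leq\Pb_a(g_t\leq T_0)\sim s(a)\rho(t).$$

Let $E$ be the union of this set and of the set given by Proposition \ref{prop:gen}, or by Proposition \ref{prop:dec} when it applies. Then $E$ is thin, or very thin respectively, and Point 1 follows from (\ref{eq:red}).\qed

\section{The penalization principle}

We prove Point 2 of Theorem \ref{theo:main} with the same set $E$, outside which $R_f(t)\to0$. Write $W=\W_x(F)$. Let $t\notin E$ be large, let $0\leq r\leq\ell(t)/2$, so that $r\leq t/2$, and put
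$$Y=\frac{\E_x[F_{g_t}|\F_r]}{\rho(t)}.$$
On $\{g_t\leq r\}$ we have $g_t=g_r$, and we use the Markov property. On $\{g_t>r\}$ we use (\ref{eq:comp}) with $H_u=1_\Lambda1_{\{u>r\}}F_u$, where $\Lambda\in\F_r$. This gives
$$\rho(t)Y=F_{g_r}\Pb_{X_r}(T_a>t-r)+\E_x\left[\int_r^tF_u\,\rho(t-u)\,dL_u\,\Big|\,\F_r\right].$$
By Lemma \ref{lem:hit} and (\ref{eq:slow}),
\begin{equation}\label{eq:Y}
Y\leq\left(1+\frac r{\ell(t)}\right)M_r+Y'+Y'',
\end{equation}
where
$$Y'=F_{g_r}1_{\{X_r<a\}}\frac{\Pb_{X_r}(T_a>t-r)}{\rho(t)},\qquad
Y''=\E_x\left[\int_r^tF_u\left(\frac{\rho(t-u)}{\rho(t)}-1\right)dL_u\,\Big|\,\F_r\right].$$
Clearly $\E_x[Y'']\leq R_f(t)$. As for $Y'$, (\ref{eq:comp}) gives
\begin{align*}
\rho(t)\E_x[Y']&=\E_x\left[F_{g_t}1_{\{g_t\leq r,\ X_t<a\}}\right]\\
&=\E_x[F_0]1_{\{x<a\}}\Pb_x(T_a>t)+\int_0^rf(u)\,\n(X_{t-u}<a,\ \zeta>t-u)\,du.
\end{align*}
For $v>1$, the Markov property under $\n$ at time $1$ and Lemma \ref{lem:hit} show that $\n(X_v<a,\,\zeta>v)\leq\rho(1)Ce^{-c(v-1)}$. Hence $\E_x[Y']=O(e^{-ct/2}/\rho(t))=o(1)$, uniformly in $r$.

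We now combine (\ref{eq:Y}), (\ref{eq:mean}) and (\ref{eq:red}). As $t\to+\infty$ outside $E$, uniformly in $r\leq\ell(t)/2$,
$$\E_x|Y-M_r|=2\E_x[(Y-M_r)^+]+W-\E_x[Y]\leq\frac{2Wr}{\ell(t)}+o(1).$$
The complement of $E$ is unbounded. Taking $r$ constant, we deduce that $M$ is an $L^1$-limit of martingales, and hence a martingale. Thus (\ref{eq:Q}) is a consistent family of probabilities on the canonical space, and it extends to a probability $\Q_x^{(F)}$. On $\F_r$, the densities of $\Q_{x,t}^{(F)}$ and $\Q_x^{(F)}$ with respect to $\Pb_x$ are $Y/\E_x[Y]$ and $M_r/W$. Since $\E_x[Y]\to W$, the last estimate with $r=r(t)$ ends the proof.\qed

\section{Optimality of the exceptional sets}

\subsection{Proof of Point 1 of Theorem \ref{theo:sharp}}

We need a standard ratio limit property.

\begin{lemma}\label{lem:ratio}
For all $r,y,z\geq0$, $q(t-r,y,z)\sim q(t,0,0)$ as $t\to+\infty$.
\end{lemma}

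\begin{proof}
Let $\eps>0$. By recurrence, $q(\cdot,0,0)$ is not integrable at $+\infty$. So $\Delta([0,\eps/2])>0$, and $q(t,0,0)\geq\Delta([0,\eps/2])e^{-\eps t/2}$. For $t\geq1$, the Cauchy--Schwarz inequality bounds the contribution of $\{\gamma>\eps\}$ to (\ref{eq:spec}) by $e^{-\eps(t-1)}\sqrt{q(1,y,y)q(1,z,z)}$, which is negligible in comparison. On $[0,\eps]$, the function $e^{\gamma r}\Phi(y,\gamma)\Phi(z,\gamma)$ is uniformly close to $1$ when $\eps$ is small.
\end{proof}

Let $E$ be thin. For $k\geq0$, choose a finite function $f_k\geq0$ such that $f_k*\rho\geq1$ on $E\cap J_k$ and $\|f_k\|\leq\Cp(E\cap J_k)+1$. Then $\sum_k2^{-k}\|f_k\|<+\infty$, so that $2^{1-k}\|f_k\|\leq1/4$ for all $k\geq k_0$, say. For these $k$, replace $f_k$ by its restriction to $]\ell_{k-1},t_{k+1}]$. By (\ref{eq:four}), we still have
\begin{equation}\label{eq:half}
f_k*\rho>1/2\quad\text{on }E\cap J_k.
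\end{equation}

If $E$ is closed, we modify $f_k$ further. The continuous functions $(f_k\wedge p)*\rho$ increase to $f_k*\rho$ as $p\to+\infty$, and $E\cap J_k$ is compact. So (\ref{eq:half}) holds for $f_k\wedge p$ if $p$ is large. It still holds after convolution with $\eta^{-1}1_{[0,\eta]}$, if $\eta$ is small. These operations do not increase $\|f_k\|$. We may thus assume in this case that $f_k$ is continuous, and it still vanishes on $[0,\ell_{k-1}]$.

Choose positive numbers $b_k\to+\infty$ such that $\sum_kb_k2^{-k}\|f_k\|<+\infty$, and set
$$f=\sum_{k\geq k_0}b_k2^{-k}f_k,\qquad h(u)=\frac{f(u)}{q(u,x,a)},\qquad h(0)=0.$$
The sum is locally finite since $\ell_k\to+\infty$, and it vanishes near $0$. Thus $F=h$ is a weight with $\W_x(F)=\|f\|$, and it is continuous if $E$ is closed. For $t\in E\cap J_k$ and $k\geq k_0$, we have $\E_x[h(g_t)]=f*\rho(t)\geq b_k\rho(t)/2$. This proves (\ref{eq:blow}).

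Assume that $E$ is closed, so that $\E_x[h(g_t)]<+\infty$ for all $t$. Fix $r\geq0$ and $\Lambda\in\F_r$. The variables $Z_u=q(u-r,X_r,a)/q(u,x,a)$, $u>r$, have mean $1$ and tend to $1$ by Lemma \ref{lem:ratio}. By Scheff\'e's lemma, they converge in $L^1(\Pb_x)$. For $t>b>r$, (\ref{eq:comp}) and the Markov property give
$$\E_x\left[1_\Lambda h(g_t)1_{\{g_t>b\}}\right]=\int_b^t\E_x[1_\Lambda Z_u]\,f(u)\rho(t-u)du.$$
On the other hand, $\E_x[h(g_t)1_{\{g_t\leq b\}}]=O(\rho(t))$, which is negligible along $E$ compared with $\E_x[h(g_t)]$. Therefore
$$\limsup_{t\to+\infty,\ t\in E}\left|\Q_{x,t}^{(F)}(\Lambda)-\Pb_x(\Lambda)\right|\leq\sup_{u\geq b}\E_x|Z_u-1|,$$
and we let $b\to+\infty$.\qed

\subsection{Proof of Point 2 of Theorem \ref{theo:sharp}}

The stopping time is decided by a single long excursion: if this excursion ends shortly before a piece of $E$, we wait until the end of that piece. A stopping time decided by one large jump is used in a similar way in an example of \cite{DFK} on stopped random walks.

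Let $E$ be very thin. Let $K$ be the set of $k\geq0$ such that $E\cap J_k\neq\emptyset$, and put $e_k=\sup(E\cap J_k)$. Since $2^{-k}U(\ell(e_k))\leq2\omega(e_k)$ is summable over $K$, we can choose integers $0\leq n_k\leq k/2$, tending to $+\infty$, such that
\begin{equation}\label{eq:nk}
\sum_{k\in K}4^{n_k}2^{-k}U(\ell(e_k))<+\infty.
\end{equation}
Let $V_k=[t_{k-n_k},e_k]$. A bounded set meets only finitely many of these intervals. As $e_k-t_k\leq\ell(e_k)$ and $\ell_p\leq\ell(e_k)$ for $p<k$, we have $|V_k|\leq(n_k+1)\ell(e_k)$. By concavity, $U(|V_k|)\leq2^{n_k}U(\ell(e_k))$. Define
$$D=\inf\{u\geq1;\ X_u=a\},\qquad T=\max\Big(\{2,D\}\cup\{e_k;\ k\in K,\ D\in V_k\}\Big).$$
Since $T$ is a Borel function of $D$ and $T\geq D$, it is a stopping time. By (\ref{eq:gb}), there is $c_1>0$ such that
$$\Pb_x(D\geq t_{k-n_k})\sim c_12^{n_k-k}\qquad(k\to+\infty).$$

\noindent
$\bullet$ We have $L_D=L_1$, so the strong Markov property at $D$ gives
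$$0<\E_x[L_T]\leq\E_x[L_2]+\sum_{k\in K}\Pb_x(D\in V_k)\,U(|V_k|).$$
This is finite by (\ref{eq:nk}). Hence $F_u=1_{\{u\leq T\}}$ is a weight.\\

\noindent
$\bullet$ Let $t\in E\cap J_k$. On $\{D\geq t_{k-n_k}\}$ we have $T\geq e_k\geq t\geq g_t$. Thus, for large $k$,
$$\E_x[F_{g_t}]\geq\frac{c_1}2\,2^{n_k-k}\geq\frac{c_1}2\,2^{n_k}\rho(t),$$
which proves (\ref{eq:blow}).\\

\noindent
$\bullet$ On $\Lambda=\{D\leq2\}$, $T$ is bounded by a constant $b$. By (\ref{eq:gb}), $\E_x[1_\Lambda F_{g_t}]\leq\Pb_x(g_t\leq b)=O(\rho(t))$, so $\Q_{x,t}^{(F)}(\Lambda)\to0$ along $E$. But $T\geq2$ implies $M_2\geq s_a(X_2)$, and therefore
$$\W_x(F)\,\Q_x^{(F)}(\Lambda)\geq\E_x[1_\Lambda s_a(X_2)]=\E_x[1_\Lambda U(2-D)]=\E_x[L_2-L_1]>0.$$
\qed

\section{Thin sets and the conjugate subordinator}

It remains to prove Point 2 of Theorem \ref{theo:size}. The function $\kappa$ is decreasing and locally integrable, and it tends to $0$ because $\lambda u_\lambda(a,a)\to0$. So $\sigma$ is well defined, with Laplace exponent $\lambda u_\lambda(a,a)$. By (\ref{eq:lap}), its potential measure is $\rho(t)dt$. We write $\mathbf{P}_u$ and $\mathbf{E}_u$ for its law and expectation when it starts from $u$.\\

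\noindent
$\bullet$ Assume that $E$ is thin. Fix $k\geq0$, and take $f\geq0$ with $f*\rho\geq1$ on $E\cap J_k$ and $\|f\|\leq\Cp(E\cap J_k)+1$. By Fatou's lemma, $f*\rho$ is lower semi-continuous. Hence
$$G=\{f*\rho>1/2\}\,\cap\,]t_{k-1},t_{k+2}[$$
is a bounded open set containing $E\cap J_k$. Put $\xi=\int_0^{+\infty}1_G(\sigma_v)dv$ and, for $p>0$, $\pi_p(dy)=p1_G(y)\mathbf{E}_y[e^{-p\xi}]dy$. By the Markov property, for every $u\geq0$,
$$\int\rho(y-u)\pi_p(dy)=\mathbf{E}_u\left[\int_0^{+\infty}p1_G(\sigma_v)e^{-p\int_v^{+\infty}1_G(\sigma_w)dw}dv\right]=\mathbf{E}_u\left[1-e^{-p\xi}\right]\leq1.$$
Integrating against $f(u)du$, we get $\pi_p(G)\leq2\|f\|$. Next take $u=0$, note that $\rho\leq2^{1-k}$ on $G$, and let $p\to+\infty$. This gives $\mathbf{P}_0(\xi>0)\leq2^{2-k}\|f\|$. If $\Z$ meets the open set $G$, then $\xi>0$ by right continuity. So the event that $\Z$ meets $E\cap J_k$ is contained in an event of probability at most $2^{2-k}(\Cp(E\cap J_k)+1)$. By the Borel--Cantelli lemma, $\Z\cap E$ is a.s.\ bounded.\\

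\noindent
$\bullet$ Assume that $E$ is closed. By the Hewitt--Savage law, applied to the increments of the path of $\sigma$ over successive unit intervals, $\Z\cap E$ is bounded with probability $0$ or $1$. Suppose that this probability is $1$. We show that $E$ is thin.

Choose $0<b_2<b_3<\cdots$, tending to $+\infty$, such that $\Z$ meets $E\cap[b_n,+\infty[$ with probability strictly less than $4^{-n}$. The set $E_n=E\cap[b_n,b_{n+1}]$ is compact and $\Z$ is closed. So there is $\eta\in]0,b_n[$ such that $\sigma$ visits the open $\eta$-neighbourhood $G$ of $E_n$ with probability at most $4^{-n}$. Let $\mu$ be the defective law of $\sigma$ at its entrance time in $G$. The strong Markov property shows that $\mu*\rho=\rho$ a.e.\ on $G$. The function $f_n=\mu*(\eta^{-1}1_{[0,\eta]})$ then satisfies $\|f_n\|\leq4^{-n}$ and, for $t\in E_n$ and $n\geq2$,
$$f_n*\rho(t)=\frac1\eta\int_0^\eta\rho(t-v)dv\geq\rho(t)>\left(4\|f_n\|+\frac12\right)\rho(t).$$
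Proposition \ref{prop:weak} gives $\N(E_n)\leq504\cdot4^{-n}$. Summing over $n$, we conclude that $E$ is thin.\qed

\begin{thebibliography}{NRY09}

\bibitem[BGT87]{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular variation}. Cambridge University Press, 1987.

\bibitem[DFK10]{DFK} D.~Denisov, S.~Foss and D.~Korshunov. Asymptotics of randomly stopped sums in the presence of heavy tails. \emph{Bernoulli}, 16, 2010. arXiv:0808.3697.

\bibitem[Doo84]{Doo} J.~L. Doob. \emph{Classical potential theory and its probabilistic counterpart}. Springer, 1984.

\bibitem[EG82]{EG} L.~C. Evans and R.~F. Gariepy. Wiener's criterion for the heat equation. \emph{Arch. Rational Mech. Anal.}, 78:293--314, 1982.

\bibitem[GL62]{GL} A.~Garsia and J.~Lamperti. A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.}, 37:221--234, 1962/63.

\bibitem[Han14]{Han} W.~Hansen. Liouville property, Wiener's test and unavoidable sets for Hunt processes. arXiv:1409.7532, 2014.

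\bibitem[Iba26]{Iba} K.~Iba. Fredholm and Sturm--Liouville type characterizations of the limit measure for the Kac killing penalization for L\'evy processes. arXiv:2608.26642, 2026.

\bibitem[Kni81]{Kni} F.~B. Knight. Characterization of the L\'evy measures of inverse local times of gap diffusion. In \emph{Seminar on Stochastic Processes, 1981}. Birkh\"auser, 1981.

\bibitem[MV13]{MV} A.~Mimica and Z.~Vondra\v{c}ek. Unavoidable collections of balls for isotropic L\'evy processes. arXiv:1306.5909, 2013.

\bibitem[NN09]{NN} J.~Najnudel and A.~Nikeghbali. On penalisation results related with a remarkable class of submartingales. arXiv:0911.4365, 2009.

\bibitem[NRY09]{NRY} J.~Najnudel, B.~Roynette and M.~Yor. \emph{A global view of Brownian penalisations}. MSJ Memoirs 19, 2009.

\bibitem[Pro12]{Pro} C.~Profeta. Penalizing null recurrent diffusions. \emph{Electron. J. Probab.}, 17(69):1--23, 2012. Section numbers refer to the 2011 preprint, arXiv:1111.3343.

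\bibitem[PYY19]{PYY} C.~Profeta, K.~Yano and Y.~Yano. Local time penalizations with various clocks for one-dimensional diffusions. \emph{J. Math. Soc. Japan}, 71, 2019. arXiv:1608.07006.

\bibitem[RVY06]{RVY} B.~Roynette, P.~Vallois and M.~Yor. Some penalisations of the Wiener measure. \emph{Jpn. J. Math.}, 1:263--290, 2006.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor. \emph{Continuous martingales and Brownian motion}. Springer, third edition, 1999.

\bibitem[SSV12]{SSV} R.~L. Schilling, R.~Song and Z.~Vondra\v{c}ek. \emph{Bernstein functions}. De Gruyter, second edition, 2012.

\bibitem[SV09]{SV} P.~Salminen and P.~Vallois. On subexponentiality of the L\'evy measure of the diffusion inverse local time; with applications to penalizations. \emph{Electron. J. Probab.}, 14:1963--1991, 2009.

\bibitem[SVY07]{SVY} P.~Salminen, P.~Vallois and M.~Yor. On the excursion theory for linear diffusions. \emph{Jpn. J. Math.}, 2:97--127, 2007.

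\end{thebibliography}

\end{document}
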